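# A generalized harmonic gauge for spherical collapse that stays regular and becomes stationary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give explicit gauge source functions for the generalized harmonic Einstein equations with a massless scalar field, in spherical symmetry and in any dimension $D\ge4$. They are algebraic in the metric, regular at the origin, and contain no length scale. For smooth, initially untrapped data of any strength, we prove that the coordinates remain regular from the origin up to and including the apparent horizon, wherever the spacetime itself is regular. In this region the lapse is at most $\sqrt2$ and the coordinate light speeds are at most $2$. Whenever a black hole forms, the metric and its first derivatives converge to an explicit stationary, horizon-penetrating solution. This answers a question of Sorkin and Choptuik. We also prove that in their harmonic gauge the coordinate radius of the horizon must diverge.

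## 1. Introduction

A numerical solution of the Einstein equations can fail because the spacetime becomes singular, or because the coordinates do. In the generalized harmonic (GH) formulation [2–4] the field equations become wave equations, and the coordinates are selected by freely chosen source functions. Hyperbolicity guarantees a solution for a short time. It does not guarantee that the coordinates survive a strong-field collapse, or that they stop evolving once the spacetime has settled down.

Sorkin and Choptuik [1] studied these issues with a spherically symmetric GH formulation that is regular at the origin. They found that gauges which work well in Cartesian simulations [4, 5] did much worse in their setting. After a black hole formed, the lapse collapsed and the horizon drifted outwards through the grid. Tuned drivers slowed the drift, but the best runs lasted only about $100$ black hole masses. They asked why the spherical calculations behave differently, and whether some gauge removes the late-time evolution of the coordinates altogether.

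Better gauges have been found since. The damped wave gauge [6, 7] relaxes to stationary states in simulations, and such states have been constructed numerically [8]. Variants have been designed for critical collapse [9, 10], where coordinate singularities remain an obstacle. Spherical GH evolutions now reach null infinity [11]. The evidence in these works is numerical. Global theorems in GH gauges concern perturbations of a known solution: flat space [12], dispersive spacetimes [13], or Kerr [14]. We know of no GH gauge that has been proved to stay regular through collapse from arbitrary data, or to be symmetry seeking in the sense of [15] for such data.

In this paper we construct one. It needs no driver and no knowledge of the final mass. We prove three results.

1. For all data in our class, the coordinates are regular throughout the untrapped region and on its boundary, and they obey explicit bounds (Theorem 1).
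2. If an apparent horizon forms, the metric components converge to a stationary limit, which has the Kerr–Schild form near and inside the horizon (Theorem 2).
3. In the harmonic gauge of [1], the horizon cannot remain at a bounded coordinate radius in any such collapse (Theorem 3). That gauge differs from Cartesian harmonic gauge by a term that vanishes in flat space.

Several ingredients have precedents. Locking the radial coordinate to the areal radius, and making $t+r$ an ingoing null coordinate, are established conditions for spherical black hole evolutions [16, 17]. We turn them into algebraic GH sources and make them compatible with a smooth center. We also need to know that the spacetime itself settles down. For the exterior in $D=4$ this is due to Christodoulou [18] and to Dafermos and Rodnianski [19]. We prove the version we need by adapting their monotonicity and redshift arguments.

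Sec. 2 recalls the formulation and Sec. 3 defines the gauge. Sec. 4 describes the initial data and reduces the equations to transport along light rays. The theorems are stated and proved in Sec. 5, and their limitations are discussed in Sec. 6. Two appendices contain the estimates that do not involve the gauge. The paper is entirely analytical.

## 2. Generalized harmonic formulation

Let $n=D-2\ge2$ and $8\pi G_N=1$. We consider

$$R_{\mu\nu}=\partial_\mu\Phi\,\partial_\nu\Phi,\qquad \Box\Phi=0,$$

with the line element

$$ds^2=g_{ab}\,dx^adx^b+r^2e^{2S}d\sigma_n^2,\qquad x^a=(t,r).$$

Here $d\sigma_n^2$ is the unit round metric, and $R=re^S$ is the areal radius. The lapse and shift are $\alpha$ and $\beta^r$.

Let $H_a$ be the regularized source functions of [1], from which the flat-space term $n/r$ has been removed, and put $H^a=g^{ab}H_b$. The gauge condition is

$$\Box x^a=H^a+\frac nr\,g^{ar},\qquad\text{equivalently}\qquad \Box_2x^a+n\nabla^aS=H^a, \tag{2.1}$$

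where $\Box_2$ is the wave operator of $g_{ab}$.

Let $C^a$ be the right side of (2.1) minus the left side. The *GH system* is obtained by replacing $R_{\mu\nu}$ with $R_{\mu\nu}-\nabla_{(\mu}C_{\nu)}$. Damping terms linear in $C$, with smooth coefficients, may be added. If $H^a$ contains no derivatives of the metric, this is a system of quasi-linear wave equations. By the Bianchi identity, $C$ obeys a homogeneous linear wave equation. It therefore vanishes if the initial data satisfy the Einstein constraints and $C=0$ [2, 4].

## 3. Coordinate conditions

### 3.1 Radial condition

Define

$$z=1-e^{2S}g^{rr}.$$

The angular Einstein equation is $\Box\log R=(n-1)/R^2$. Equation (2.1) gives $\Box\log r=H^r/r+(n-1)g^{rr}/r^2$. Subtracting, we find

$$\Box S=\frac1r\left[(n-1)\frac{e^{-2S}z}{r}-H^r\right].$$

We choose

$$\boxed{H^r=(n-1)\frac{e^{-2S}z}{r}}\tag{3.1}$$

so that $\Box S=0$. If $S$ and $\partial_tS$ vanish initially, then $r$ is the areal radius for all time.

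It is useful to compare this with $H^r=k\,e^{-2S}z/r$ for other values of $k$. The harmonic gauge of [1] has $k=0$. Harmonic *Cartesian* coordinates satisfy $\Box r=nr/R^2$, which is $k=n$; this is the form imposed near the origin in [11]. Our choice lies between the two.

### 3.2 Slicing condition

Fix $0<2z_0<z_1<1$ and two smooth functions with the following properties.

- $\Theta(z)=0$ for $z\le z_0$, and $\Theta(z)=z$ for $z\ge z_1$. Moreover $0\le\Theta'\le2$, and $\Theta(z)\le z$ for $z\ge0$.
- $\chi(p)=1$ for $p\le\frac12$, and $\chi(p)=0$ for $p\ge\frac34$. Moreover $0\le\chi\le1$.

Let $p=(\beta^r+\alpha/\sqrt{g_{rr}})^{-1}$ be the reciprocal of the ingoing coordinate light speed. We choose

$$\boxed{H^t=-\big[\Theta'(z)+\chi(p)\big]H^r.}\tag{3.2}$$

If the bracket were $1$ and $S=0$, we would have $\Box_2(t+r)=0$, as in Kerr–Schild coordinates. That choice has the wrong parity at the origin, and $\Theta$ switches it off there. The term $\chi$ limits the ingoing light speed.

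Both sources are algebraic in the metric. Neither contains a length scale, so the same prescription applies to black holes of every size.

### 3.3 Center of symmetry

For any smooth metric, $z$ is even in $r$ and is $O(r^2)$. Hence $H^r$ is smooth and odd. Also $H^t$ vanishes identically near every central point at which $p>\frac34$. These are the regularity conditions required in [1]. We shall prove that $p\ge1$ at the center.

## 4. Spherically-symmetric reduction

### 4.1 Initial data

We take smooth, spherically symmetric data on $\Sigma=\mathbb R^{n+1}$ that satisfy the Einstein constraints. Let $\nu$ be the future unit normal and $s$ the outward unit radial vector. Put $U=\nu(R)$, $\Gamma=s(R)$ and $\lambda=\Gamma-U$. We make two assumptions.

- No sphere is initially trapped, anti-trapped or marginal: $\Gamma>|U|$.
- The data are asymptotically flat: at infinity $R\to\infty$, $\Gamma\to1$, $U\to0$ and $R^{n/2}(|\nu\Phi|+|s\Phi|)\to0$, while $R^{n-1}(1-\Gamma^2+U^2)$ stays bounded.

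There is no restriction on the size of the data.

We set $r=R$ and $\beta^r=-\alpha_0U$ on $\Sigma$, so that $S=\partial_tS=0$. The initial lapse $\alpha_0$ is any smooth positive function such that

$$p_0:=\frac1{\alpha_0\lambda}\ge1,\qquad q_0:=\frac\lambda{\alpha_0}\ge1,\qquad q_0\to1,\quad \partial_Rq_0\to0\quad(R\to\infty).$$

Such a lapse always exists. For time-symmetric data one may take $\alpha_0=\Gamma$. The time derivatives of the lapse and shift are fixed by $C=0$.

### 4.2 The equations

Consider the maximal future development of the data [20], and let $Q$ be its space of symmetry spheres. We write $g_{ab}dx^adx^b=-\Omega^2du\,dv$. On $\Sigma$ we set $v=-u=\int dl/\alpha_0$, where $l$ is proper distance from the center. At the center we set $u=v$.

By global hyperbolicity, $Q$ is a relatively open subset of the wedge $|u|\le v$, and it is a *past set*. That is, together with $(u,v)$ it contains all points of the wedge with $u'\le u$ and $v'\le v$ (see [21, 22]).

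Define

$$f=|\nabla R|^2=-\frac{4R_uR_v}{\Omega^2},\qquad \mu=R^{n-1}(1-f),\qquad \kappa=\frac{(n-1)\mu}{R^n}.$$

The function $\mu$ is proportional to the Misner–Sharp mass. From now on $z$ means $1-f$, which agrees with Sec. 3 when $S=0$. The field equations are

$$\begin{gathered}
R_{uv}=-\tfrac14\Omega^2\kappa,\qquad (\log\Omega^2)_{uv}=-\Phi_u\Phi_v-nR_{uv}/R,\\
\Big(\frac{R_u}{\Omega^2}\Big)_u=-\frac{R\Phi_u^2}{n\Omega^2},\qquad \Big(\frac{R_v}{\Omega^2}\Big)_v=-\frac{R\Phi_v^2}{n\Omega^2},\\
2R\Phi_{uv}+n(R_u\Phi_v+R_v\Phi_u)=0.
\end{gathered}\tag{4.1}$$

Since $R_u<0$ on $\Sigma$, the third equation gives $R_u<0$ everywhere. We may therefore introduce

$$B=-\frac{2R_u}{\Omega^2},\qquad N=\frac{\partial_u}{-R_u},\qquad L=2B\,\partial_v.$$

Then $NR=-1$, $LR=f$ and $g(L,N)=-2$. With

$$\theta=R^{n/2}L\Phi,\qquad \zeta=R^{n/2}N\Phi,\qquad \omega=\frac{\zeta^2}{nR^{n-1}},$$

equations (4.1) give

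$$\begin{aligned}
NB&=\omega B,& [N,L]&=\omega L+\kappa N,\\
L\mu&=\theta^2/n,& N\mu&=-f\zeta^2/n,\\
Lf&=\kappa f-R^{1-n}L\mu,& Nf&=\omega f-\kappa,\\
L\zeta&=-\kappa\zeta+\frac{n}{2R}\theta,& N\theta&=\omega\theta-\frac n{2R}f\zeta.
\end{aligned}\tag{4.2}$$

On $\Sigma$ we have $\Omega=\alpha_0$ and $B=q_0$. Along an ingoing ray, therefore,

$$B=q_0\exp\int\omega\,dR\ \ge1.$$

The exponential is the blueshift of the ray.

The mass $\mu$ vanishes at the center. It is nondecreasing outwards along $\Sigma$ and along outgoing rays, so $\mu\ge0$ and $\kappa\ge0$. The equations for $f$ then show that $f<0$ persists to the future along both families of rays. Hence

$$\mathcal R=\{f\ge0\}$$

is a past set. It consists of the untrapped region and the apparent horizon $f=0$. An evolution that excises the trapped region needs no information from outside $\mathcal R$.

### 4.3 The gauge equations

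For a function $t$ on $Q$ put $p=Nt$ and $q=Lt$. In the coordinates $(t,r=R)$,

$$g^{tt}=-pq,\qquad g^{tr}=\tfrac12(q-fp),\qquad g^{rr}=f. \tag{4.3}$$

The Jacobian of $(t,R)$ with respect to $(u,v)$ is a positive multiple of $q+fp$. The lapse, radial metric and light speeds are

$$\alpha=\frac1{\sqrt{pq}},\qquad g_{rr}=\frac{4pq}{(q+fp)^2},\qquad c_-=-\frac1p,\qquad c_+=\frac fq. \tag{4.4}$$

In particular $p$ has the same meaning as in Sec. 3.2.

With $S=0$, the radial gauge condition is $\Box_2R=\kappa$, which is the first equation of (4.1). The slicing condition and its data are

$$\begin{gathered}
t_{uv}=-R_{uv}\big[\Theta'(z)+\chi(-t_u/R_u)\big],\\
t=0,\quad t_u=t_v=\tfrac12\ \text{ on }\Sigma,\qquad t_u=t_v\ \text{ at the center}.
\end{gathered}\tag{4.5}$$

Thus $p=p_0$ and $q=q_0$ on $\Sigma$, and $p=q$ at the center. Writing $W=\kappa[\Theta'(z)+\chi(p)]$, we obtain

$$Lp=W-\kappa p,\qquad Nq=W+\omega q,\qquad 0\le W\le3\kappa. \tag{4.6}$$

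## 5. Results

### 5.1 Arbitrary data

At a given point, let $\Lambda\ge1$ be the largest value of $B$ or $p_0$ in its causal past. This past is compact, so $\Lambda$ is finite.

**Theorem 1.** *For all data as in Sec. 4.1 the following hold.*

*(a) Problem (4.5) has a unique smooth solution on the whole maximal development, and $\nabla t$ is timelike everywhere.*

*(b) On $\mathcal R$ the map $(t,r=R)$ is one-to-one, has nonzero Jacobian, and gives smooth polar coordinates at the center. In these coordinates the spacetime solves the GH system with sources (3.1) and (3.2). Any smooth solution of that system with the same data, on a domain with Cauchy surface $\Sigma$, is part of the maximal development with these same coordinate functions.*

*(c) Throughout $\mathcal R$,*

$$\alpha\le\sqrt2,\qquad -2\le c_-<0\le c_+\le1,\qquad \tfrac12(u+v)\le t\le2(u+v), \tag{5.1}$$

$$\alpha\ge\frac1{4\Lambda},\qquad \frac1{8\Lambda}\le g_{rr}\le16\Lambda. \tag{5.2}$$

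*At the center, $1/(4B)\le\alpha\le1/B$.*

**Proof.** *Existence.* Write (4.5) as $t_{uv}=G(u,v,t_u)$. The function $G$ is smooth up to the center. On compact subsets of $Q$ it is bounded and globally Lipschitz in its last argument.

Along each outgoing ray this is an ordinary differential equation for $t_u$. Rays with $u\le0$ start on $\Sigma$ with $t_u=\frac12$. Rays with $u\ge0$ start at the center with some value $A(u)$. The condition $t_u=t_v$ at the center reads

$$A(u)=\frac12+\int_{-u}^{u}G\big(u',u,t_u(u',u)\big)\,du'.$$

For $u'\ge0$, the value $t_u(u',u)$ is a smooth, globally Lipschitz function of $A(u')$. So this is a Volterra equation with a Lipschitz kernel. It has a unique solution on the whole center, and differentiating the equation shows that the solution is smooth.

Near $u=v=0$ we have $z<z_0$ and $p>\frac34$, so $G=0$ and $t_u=\frac12$ there. Consequently no loss of smoothness occurs across $u=0$. Setting $t_v=\frac12+\int_{-v}^uG\,du'$ now determines $t$ on all of $Q$.

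*Lower bounds.* Since $G\ge0$, we have $t_v\ge\frac12$, and hence

$$q=2Bt_v\ge B\ge1.$$

Every outgoing ray therefore starts with $p\ge1$, whether on $\Sigma$ or at the center. Where $p\le\frac12$, equation (4.6) gives $Lp\ge\kappa(1-p)\ge0$. Thus $p\ge\frac12$ everywhere, and $\nabla t$ is timelike.

*The center.* There $z=0$ and $p\ge1$, so $G$ vanishes nearby. Locally, then, $t=T(u)+T(v)$ with $T$ smooth. This function is even under the reflection $u\leftrightarrow v$, so it is smooth on the spacetime. This proves (a).

*Upper bounds.* We have $G\le-3R_{uv}$. In $\mathcal R$ we also have $R_v\ge0$, and on $\Sigma$ we have $R_v=f/(2q_0)\le\frac12$. Integrating along an ingoing ray gives

$$\tfrac12\le t_v\le\tfrac12+3\big(R_v|_\Sigma-R_v\big)\le2.$$

Hence $B\le q\le4B$ in $\mathcal R$. Where $p\ge2$, equation (4.6) gives $Lp\le0$. So $p$ is bounded by the larger of $2$ and its value at the start of the outgoing ray, and therefore $p\le4\Lambda$.

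With $0\le f\le1$, the bounds on $\alpha$, $c_\pm$ and $g_{rr}$ now follow from (4.4). At the center, $\alpha=1/q$ and $dt/dv=2t_v\in[1,4]$. Integrating $\frac12\le t_v\le2$ outwards from the center or from $\Sigma$ gives the bounds on $t$. This proves (c).

*The chart.* In $\mathcal R$ we have $q+fp>0$, so the Jacobian is nonzero. Two distinct points of $\mathcal R$ with equal $t$ are spacelike separated, say $u_1>u_2$ and $v_1<v_2$. Follow the ingoing ray from the first point to the past, until it meets the outgoing ray through the second point or reaches $\Sigma$. In the latter case continue outwards along $\Sigma$ to that ray. Then follow the outgoing ray to the second point. Along this path $R$ increases and is not constant. So the map is one-to-one. By Sec. 4.3 it satisfies (2.1).

*Uniqueness.* Take any smooth solution of the GH system with the same data. As long as $p>\frac34$ at the center, $C$ is a smooth vector field by Sec. 3.3, and so it vanishes. The solution is then part of the maximal development. It has $S=0$ because $\Box S=0$, and its time function solves (4.5). Hence $p\ge1$ at the center, and there is no first central point with $p=\frac34$. This proves (b). ∎

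The constants in (5.1) do not depend on the data or on the dimension. In particular, the evolution cannot freeze as the near-critical harmonic evolutions of [1] did. A central singularity at advanced time $v_*$ is reached by coordinate time $4v_*$. The central lapse becomes small only in inverse proportion to the physical blueshift.

### 5.2 Strong data and black hole formation

The following facts about the geometry are proved in Appendix B. Integrals with respect to $R$ are taken along ingoing rays, up to $\Sigma$.

**Proposition 1.** *Suppose that $Q$ contains a sphere with $f\le0$. Then there are numbers $u_H$ and $R_h>0$ with these properties.*

*(i) The exterior $u\le u_H$ of the wedge lies in $\mathcal R$, and $B$ is bounded there. We have $R\to\infty$ along each outgoing ray with $u<u_H$, and $R\to R_h$ along the event horizon $u=u_H$. Every outgoing ray with $u$ slightly larger than $u_H$ becomes trapped.*

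*(ii) For each $r_1\in(0,R_h)$, all sufficiently late ingoing rays extend in $Q$ down to $R=r_1$, and $\mu$ is uniformly bounded on these segments. As $v\to\infty$,*

$$\int_{R\ge r_1}\omega\,dR\to0,\qquad B\to1,\qquad \mu\to R_h^{n-1}.$$

*The second limit is uniform for $R\ge r_1$. The third is uniform on bounded subsets of that range.*

**Theorem 2.** *Suppose that an apparent horizon forms, and put $z_*=(R_h/r)^{n-1}$. For any $0<r_1<r_2$ there is a $t_1$ such that the coordinates of Theorem 1 are regular on $[t_1,\infty)\times[r_1,r_2]$. As $t\to\infty$, the metric components and their first derivatives converge uniformly on $[r_1,r_2]$ to those of*

$$ds^2=-(1-z_*)\,dt^2+2\Theta(z_*)\,dt\,dr+\frac{1-\Theta(z_*)^2}{1-z_*}\,dr^2+r^2d\sigma_n^2. \tag{5.3}$$

*The coordinate radius of the apparent horizon is nondecreasing in $v$ and tends to $R_h$. The lapse has a positive lower bound on the entire exterior, including the event horizon.*

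The metric (5.3) is the Schwarzschild–Tangherlini solution. Where $z_*\ge z_1$, which includes the horizon, it has $g_{rr}=1+z_*$ and is exactly of Kerr–Schild form. Where $z_*\le z_0$ it is in static coordinates.

**Proof.** We may assume $r_1<R_h<r_2$. Define

$$P(z)=\frac{1-\Theta(z)}{1-z}.$$

This function is smooth, satisfies $P\ge1$ for $z\ge0$, and equals $1$ for $z\ge z_1$. Put

$$f_*=1-z_*,\qquad \kappa_*=f_*',\qquad p_*=P(z_*),\qquad q_*=1+\Theta(z_*),\qquad W_*=\kappa_*\Theta'(z_*).$$

Primes on starred functions denote $d/dR$. We have $q_*+f_*p_*=2$, and by (4.3) the functions $f_*,p_*,q_*$ give (5.3). We show that $f,p,q$ and their $L$ and $N$ derivatives converge to the starred values. All limits are as $v\to\infty$.

*Damping along outgoing rays.* Consider the strip $r_1\le R\le r_2$ at late $v$. By Proposition 1, $\kappa$ has a positive lower bound there, $f<0$ on the inner edge, and $f>0$ on the outer edge. An outgoing ray followed to the past therefore stays in the strip. For a locally Lipschitz function $y\ge0$ and constants $c,C>0$, it follows that

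$$Ly\le-cy+C\,L\mu+o(1)\quad\Longrightarrow\quad y\to0\ \text{ uniformly in the strip}. \tag{5.4}$$

To see this, integrate from $v'$ to $v$. The initial value is damped exponentially in $v-v'$. The term $L\mu\ge0$ contributes at most $C$ times the oscillation of $\mu$ in the strip after $v'$. Now let $v\to\infty$ and then $v'\to\infty$.

*The scalar field.* From (4.2), $L(\zeta^2)\le-\kappa\zeta^2+C\,L\mu$. So $\zeta\to0$ in the strip, for every $r_2$.

Next, $N(\theta/B)=-nf\zeta/(2RB)$, and $\theta\to0$ along $\Sigma$. For large $R'$, the range $R\ge R'$ contributes at most $C/\sqrt{R'}$ to the integral of the right side. This follows from the Cauchy–Schwarz inequality, because $\int f\zeta^2dR=n\int d\mu$ is bounded. Hence $\theta\to0$ uniformly for $R\ge r_1$.

Thus $L\mu$, $N\mu$ and $\omega$ tend to zero, and $f$ converges together with $Lf$ and $Nf$.

*Convergence of $p$.* Let $E=p-P(z)$. We have

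$$(1-z)P'=P-\Theta',\qquad Lz=R^{1-n}L\mu-\kappa(1-z).$$

Together with (4.6), these give

$$LE=-\kappa E+\kappa\chi(p)-P'(z)R^{1-n}L\mu.$$

If $\chi(p)\ne0$ then $p<\frac34<P$, so $E<0$. Therefore $L|E|\le-\kappa|E|+C\,L\mu$, and $p\to p_*$ by (5.4). In particular $\chi(p)=0$ in the strip at late times.

*Convergence of $q$.* Integrating (4.6) inwards from $\Sigma$ gives

$$\frac qB=1+\int_R\frac WB\,dR.$$

The integrand is $O(R^{-n})$ and converges locally uniformly to $W_*=-q_*'$. Hence $q\to q_*$, and $q$ is uniformly bounded for $R\ge r_1$. Equations (4.6) now give the convergence of $Lp$ and $Nq$.

*The remaining derivatives.* In the strip at late times, the commutator in (4.2) gives

$$L(Np)=-2\kappa\,Np+(\Theta'-p)N\kappa+\kappa\Theta''Nz-\omega Lp.$$

The function $-p_*'$ satisfies the same equation with the limiting coefficients. So $y=|Np+p_*'|$ obeys $Ly\le-2\kappa y+o(1)$, and it tends to zero.

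Similarly,

$$N(Lq)=2\omega Lq+q(L\omega+\kappa\omega)+LW+\kappa W,$$

where

$$L\omega=-2\kappa\omega+\frac{\theta\zeta}{R^n}-\frac{(n-1)f\omega}{R}.$$

The integrals of $\omega$ and $|L\omega|$ over $R\ge r_1$ tend to zero. The term $LW+\kappa W$ is $O(R^{-n})$ and converges locally uniformly to $(f_*W_*)'$. On $\Sigma$ we have $Lq=2\lambda\,s(q_0)+\lambda^2Nq$, which tends to zero. Integrating inwards gives $Lq\to-f_*W_*=f_*q_*'$, as required.

*Conclusion.* At fixed $R$ we have $\partial t/\partial v=(q+fp)/(2B)\to1$. So $(t,r)$ is a chart on the late part of the strip, and its range contains $[t_1,\infty)\times[r_1,r_2]$. In this chart

$$\partial_t=\frac{L+fN}{q+fp},\qquad \partial_r=\frac{pL-qN}{q+fp},$$

which gives the stated convergence.

On the apparent horizon, $Nf=-\kappa<0$ and $Lf\le0$. Each ingoing ray therefore meets it at most once, and its radius is nondecreasing in $v$. The radius tends to $R_h$ because $f\to f_*$. Finally, $\Lambda$ is bounded in the exterior by Proposition 1(i), so (5.2) bounds the lapse from below there. ∎

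### 5.3 Harmonic gauge

We now consider any gauge with $H^r=0$, whatever the slicing. This includes the harmonic gauge $H_t=H_r=0$ of [1]. In this subsection $r$ is the radial coordinate of that gauge, so $r\ne R$ in general. Put $\Psi=R^{n/2}r^{1-n}$ and fix $v_0>|u_H|$.

**Theorem 3.** *Suppose that an apparent horizon forms and that $\int_{v_0}^\infty\max(\Psi_v,0)\,dv<\infty$ on $\Sigma$. If $r$ is smooth and positive on $\mathcal R\cap\{v\ge v_0\}$ away from the center, then $r\to\infty$ along both the event horizon and the apparent horizon.*

In other words, either the coordinate breaks down at a regular point or the horizon moves out to $r=\infty$.

The hypothesis on $\Sigma$ holds for the time-symmetric, conformally flat data of [1]. For those data $R=r\psi^2$, and $\psi$ is nonincreasing by the Hamiltonian constraint. So $\Psi=\psi^nr^{1-n/2}$ is nonincreasing along $\Sigma$. Its normal derivative vanishes, and hence $\Psi_v\le0$.

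**Proof.** With $H^r=0$, equation (2.1) says $\Box r=n|\nabla r|^2/r$. Equivalently,

$$\Box\,(r^{1-n})=0.$$

In terms of $\Psi$ this is

$$\Psi_{uv}=-\tfrac14\Omega^2V\Psi,\qquad V=\frac n{2R^2}\Big[(n-1)z+\Big(\frac n2-1\Big)f\Big].$$

In $\mathcal R$ we have $V\ge n\kappa/(2R)\ge0$. Since $\Psi>0$, it follows that $\Psi_{uv}\le0$.

Consequently $\Psi_v(u_H,v)$ is at most its value on $\Sigma$ at the same $v$. So $\Psi$ has a limit $\Psi_\infty\ge0$ along the event horizon. Integrating the equation over the exterior with $v\ge v_0$, and using $\Psi>0$ on the horizon, we also get

$$\iint V\Psi\,\frac{dv\,dR}{B}<\infty. \tag{5.5}$$

For $u$ near $u_H$ we have $\Psi_u(u,v)\le\Psi_u(u,v_0)\le C$. Hence

$$\Psi(u,v)\ge\Psi(u_H,v)-C(u_H-u)\qquad(u\le u_H).$$

On the strip $2R_h\le R\le3R_h$ we have $u\to u_H$ as $v\to\infty$, by Proposition 1(i). So $\liminf\Psi\ge\Psi_\infty$ on this strip. The weight $V/B$ has a positive lower bound there at late times, so (5.5) forces $\Psi_\infty=0$.

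On the apparent horizon we also have $u\to u_H$, and $\Psi\le\Psi(u_H,v)+C(u-u_H)\to0$. Since $R\to R_h$ on both horizons, $r\to\infty$ on both. ∎

The drift seen in the harmonic runs of [1] is therefore a property of the continuum gauge, and no increase in resolution can remove it. Cartesian harmonic gauge does not share this obstruction. In $D=4$ it has the stationary, horizon-regular solution $r=R-M$ [23].

## 6. Conclusions

The sources (3.1) and (3.2) give a spherically symmetric GH formulation in which coordinate singularities cannot occur outside the trapped region. Whenever a black hole forms, the time dependence of the metric disappears on every compact range of positive radii. This answers the question of [1] about late-time coordinates, with an algebraic gauge in place of a driver. Theorem 3 identifies one definite cause of the difference between their spherical calculations and Cartesian ones.

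The results have several limitations.

- They concern exact solutions with constraint-satisfying data. We have not analyzed constraint-violating modes or any discretization, and we have not tested the gauge numerically.
- The lower bound on the lapse depends on the blueshift. It need not be uniform in a family of data approaching the threshold of collapse.
- Deep in the trapped region, before the late-time regime, $r$ may fail to be a good coordinate. Excision near the apparent horizon avoids this region.
- We give no rate of convergence, and we do not claim convergence uniformly out to null infinity.
- Theorem 3 does not explain the instabilities of the drivers reported in [1].

Our construction relies on the areal radius and on transport along two families of light rays. Finding a counterpart in axial symmetry remains open.

## Appendix A. Continuation away from the center

The following argument is that of [22], adapted to our system and to general $n$.

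**Lemma 1.** *Let $(u_1,v_1)$ be a point of the wedge that is neither on $\Sigma$ nor at the center. Suppose that the rest of its causal past lies in $Q$, and that $R$ is bounded away from zero near the point in that past. Then $(u_1,v_1)\in Q$.*

**Proof.** Work in a small rectangle with future corner $(u_1,v_1)$. There $R$ is also bounded above, because $R_u<0$. From (4.1),

$$(R^n)_{uv}=-\tfrac14n(n-1)R^{n-2}\Omega^2.$$

Integrating twice gives $\iint\Omega^2du\,dv<\infty$. Integrating once then shows that $a(u)=\sup_v|R_u|$ and $b(v)=\sup_u|R_v|$ are integrable.

The scalar equation can be written as

$$(R^{n/2}\Phi_u)_v=-\tfrac n2R^{n/2-1}R_u\Phi_v,$$

and likewise with $u$ and $v$ exchanged. On compact subrectangles sharing the past corner, let $X=\sup|\Phi_u|/(1+a)$ and $Y=\sup|\Phi_v|/(1+b)$. Then

$$X\le C_0+CY\!\int(1+b)\,dv,\qquad Y\le C_0+CX\!\int(1+a)\,du,$$

where $C$ depends only on $n$ and the bounds for $R$. Shrinking the rectangle makes both integrals small, so $X$ and $Y$ are uniformly bounded.

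Since $R_{uv}=-(n-1)(\Omega^2/4+R_uR_v)/R$, the right side of the equation for $\log\Omega^2$ is now integrable. Hence $\log\Omega$ is bounded. It follows in turn that the first derivatives of $R$, $\Phi$ and $\log\Omega$ are bounded. Higher derivatives satisfy linear equations with bounded coefficients, and are bounded by induction.

Local existence for the characteristic initial value problem then extends the solution to a neighborhood of the corner. By maximality, the corner belongs to $Q$. ∎

If a point of the wedge is missing from $Q$, its past contains a *first* missing point, found by minimizing $u+v$. We apply Lemma 1 to such points.

## Appendix B. Late-time geometry

Here we prove Proposition 1.

### B.1 The event horizon

Let $R_\infty^{n-1}=\sup_\Sigma\mu$. In $\mathcal R$ we have $N\mu\le0$, so $\mu\le R_\infty^{n-1}$. An ingoing ray from $\Sigma$ therefore has $f>0$ as long as $R>R_\infty$. For $R'>R_\infty$,

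$$\int_{R\ge R'}\omega\,dR=\int_{R\ge R'}\frac{d\mu}{R^{n-1}-\mu}\le\frac{R_\infty^{n-1}}{R'^{\,n-1}-R_\infty^{n-1}}. \tag{B.1}$$

Call an outgoing ray *escaping* if it reaches $R>R_\infty$. Such a ray has $f>0$ throughout. Escaping is an open condition, and it is inherited by earlier rays. A ray containing a sphere with $f\le0$ does not escape. So the escaping rays are those with $u<u_H$, for some finite $u_H$.

All central points with $u\le u_H$ lie in the past of the given sphere with $f\le0$, and hence in $Q$. By continuity, $f\ge0$ wherever $u\le u_H$. There $R_u<0\le R_v$, so Lemma 1 excludes a first missing point. The whole exterior thus lies in $\mathcal R$.

On escaping rays, $R_v=f/(2B)$ and (B.1) give $R\to\infty$. On the ray $u=u_H$ the functions $R$ and $\mu$ are nondecreasing and bounded. Call their limits $R_h$ and $\mu_h$.

### B.2 The exterior

The volume element of $Q$ is $dv\,dR/B$, and

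$$\operatorname{div}(XL+YN)=LX+\kappa X+NY-\omega Y.$$

The flux of $XL+YN$ is $2\int X\,dR$ through an ingoing ray and $\int Y\,dv/B$ through an outgoing ray. From (4.2),

$$\begin{aligned}
\operatorname{div}(\theta^2N)&=\omega\theta^2-\tfrac nRf\theta\zeta,\\
\operatorname{div}(\zeta^2L)&=-\kappa\zeta^2+\tfrac nR\theta\zeta,\\
\operatorname{div}(f\zeta^2L)&=-\omega\theta^2+\tfrac nRf\theta\zeta.
\end{aligned}$$

We work in the region $u\le u_H$, $v\ge v_0>|u_H|$. There $R$ is bounded below and $0\le f\le1$.

First take $J_1=R^{-n-1}(f\zeta^2L-\theta^2N)$. Then

$$\begin{aligned}
\operatorname{div}J_1&=-R^{-n-2}\big[(n+1)(\theta^2+f^2\zeta^2)-2nf\theta\zeta\big]-2R^{-n-1}\omega\theta^2\\
&\le-R^{-n-2}\theta^2.
\end{aligned}$$

By the equations for $\mu$, each boundary flux is bounded by a constant times the variation of $\mu$ along that boundary. Hence $R^{-n-2}\theta^2$ has a finite integral over the region.

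Next take $J_2=R^{-n-1}\zeta^2L$. Since $(n+1)f+(n-1)z\ge1$,

$$\operatorname{div}J_2\le\tfrac12R^{-n-2}\big(n^2\theta^2-\zeta^2\big).$$

This current has no flux through the horizon. Its flux through $\Sigma$ is finite, because $f$ has a positive lower bound there.

Let $F(v)=\int R^{-n-1}\zeta^2dR$, integrated from the horizon to $\Sigma$. For $v'<v''$ we obtain

$$2F(v'')+\frac12\int_{v'}^{v''}\!\!\int R^{-n-2}\zeta^2\,\frac{dR\,dv}B\le2F(v')+\epsilon(v'), \tag{B.2}$$

where $\epsilon(v')\to0$ as $v'\to\infty$.

So $F$ is bounded, and with (B.1) this bounds $B$. Then (B.2) shows that $\int R^{-n-2}\zeta^2dR\to0$ along some sequence $v_j\to\infty$. The range $R\ge R'$ contributes $O(R'^{-n-1})$ to $F$, by the bound on the mass. Thus $F(v_j)\to0$, and (B.2) gives $F(v)\to0$.

Using (B.1) again, we conclude that $\int\omega\,dR\to0$ and $B\to1$ in the exterior. We also conclude that $\mu\to\mu_h$ on bounded ranges of $R$. On the horizon,

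$$R_v=\frac f{2B}\to\frac12\Big(1-\frac{\mu_h}{R_h^{n-1}}\Big).$$

Since $R$ is bounded there, $\mu_h=R_h^{n-1}$.

### B.3 The interior

Fix $r_1\in(0,R_h)$ and a small $\delta>0$. Choose $v_1$ so large that, on the horizon for $v\ge v_1$, we have $R>r_1$ and $|B-1|+|\mu-\mu_h|\le\delta$. Then choose $u_1>u_H$ so close to $u_H$ that $(u_1,v_1)\in Q$, that $R(u_1,v_1)>r_1$, and that $\int\zeta^2dR\le\delta$ on the segment $u_H\le u\le u_1$, $v=v_1$. Define

$$\mathcal D=\{(u,v)\in Q:\ u_H\le u\le u_1,\ v\ge v_1,\ R\ge r_1\}.$$

Once $R$ starts to decrease along an outgoing ray, it keeps decreasing. So $\mathcal D$ is a past set relative to the region $u\ge u_H$, $v\ge v_1$. By Lemma 1 it is closed in the $(u,v)$ plane. Each ingoing ray in $\mathcal D$ therefore continues until it reaches $u=u_1$ or $R=r_1$. Let $I(v)$ be the integral of $\zeta^2\,dR$ over this segment. It is a continuous function of $v$.

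In what follows, constants depend only on $n$, $r_1$ and $R_h$. Suppose that $I\le\eta$, where $\delta\le\eta\ll1$. Integrating the equations for $NB$ and $N\mu$ inwards from the horizon gives

$$|B-1|+|\mu-\mu_h|\le C(I+\delta). \tag{B.3}$$

Since $r_1\le R\le R_h$ in $\mathcal D$, it follows that

$$\tfrac12\le B\le2,\qquad \kappa\ge\kappa_0>0,\qquad -C\le f\le C\eta,$$

and that $f<0$ on $R=r_1$.

For $J_3=e^{KR}(\zeta^2L+B^{-1}\theta^2N)$ we compute

$$\operatorname{div}J_3=e^{KR}\Big[(Kf-\kappa)\zeta^2-\frac KB\theta^2+\frac nR\Big(1-\frac fB\Big)\theta\zeta\Big].$$

Choose $K$ so large that the last two terms sum to at most $\kappa_0\zeta^2/4$. Then fix $\eta$ so small that $Kf\le\kappa_0/4$. With these choices,

$$\operatorname{div}J_3\le-\tfrac12\kappa_0e^{KR}\zeta^2.$$

The fluxes through $u=u_1$ and $R=r_1$ point out of $\mathcal D$. The flux entering through the horizon is controlled by the increase of $\mu$ there. Hence

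$$I(v'')+\int_{v'}^{v''}I\,dv\le C\big[I(v')+\mu_h-\mu(u_H,v')\big]. \tag{B.4}$$

Taking $v'=v_1$ gives $I\le2C\delta$. For $\delta$ small enough this is less than $\eta/2$. By continuity, the assumption $I\le\eta$ then holds for all $v\ge v_1$. Now (B.4) shows that $I$ is integrable, and then that $I\to0$.

Finally, in $\mathcal D$ we have

$$\partial_v\log(-R_u)=\frac\kappa{2B}\ge\frac{\kappa_0}4.$$

If the ray $u=u_1$ stayed in $\mathcal D$, the difference $R(u_H,v)-R(u_1,v)$ would grow exponentially. This is impossible, since the difference is at most $R_h$. The ray therefore leaves $\mathcal D$ through $R=r_1$, where it is trapped. The same holds for every smaller $u_1>u_H$.

All later ingoing rays reach $R=r_1$. The limits in Proposition 1(ii) follow from Sec. B.2, from $I\to0$, and from (B.3), in which $\delta$ may be replaced by the deviation on the horizon at the same $v$. ∎
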